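# A short proof of Smith's theorem on graded modules over path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. P. Smith proved that, for a finite quiver $Q$, the category of graded $kQ$-modules modulo torsion is equivalent to the category of modules over an explicit ultramatricial algebra $S(Q)$. We give a proof of about one page. It rests on a single lemma, whose only combinatorial input is that a long path repeats a vertex. We also write down a quasi-inverse and deduce Smith's other descriptions of the quotient category.

## 1. The theorem, and what is new

Let $k$ be a field and $Q$ a finite quiver with vertex set $I$. Loops, multiple arrows, sinks and sources are all allowed. A path $p$ runs from $s(p)$ to $t(p)$, and $pq$ means $q$ followed by $p$. Write $Q_n$ for the set of paths of length $n$ and $e_i$ for the trivial path at $i$. Put
$$A=kQ,\qquad A_n=kQ_n,\qquad R=A_0=\bigoplus_{i\in I}ke_i .$$

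Let $\operatorname{Gr}A$ be the category of $\mathbb Z$-graded left $A$-modules with degree-preserving maps. Call $M\in\operatorname{Gr}A$ *torsion* if each homogeneous $m\in M$ satisfies $A_rm=0$ for some $r$, and hence for all larger $r$. Since $Am=\bigoplus_r A_rm$, this says exactly that $M$ is the sum of its finite-dimensional submodules. Let
$$\pi:\operatorname{Gr}A\longrightarrow \operatorname{QGr}A$$
be the quotient by the localizing subcategory of torsion modules, and put $\mathcal O=\pi A$.

Let $S_n=\operatorname{End}_R(A_n)$ be the algebra of left $R$-linear endomorphisms of $A_n$. Define $\theta_n:S_n\to S_{n+1}$ by $\theta_n(f)(ax)=af(x)$ for $a\in A_1$ and $x\in A_n$. Put
$$S=S(Q)=\varinjlim S_n ,$$
and write $\operatorname{Mod}S$ for the category of right $S$-modules.

**Theorem** (Smith [S1, Theorems 1.1 and 1.2]). *The object $\mathcal O$ is a finitely generated projective generator of $\operatorname{QGr}A$. Its endomorphism algebra is isomorphic to $S$, which is ultramatricial. The functor*
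$$H=\operatorname{Hom}_{\operatorname{QGr}A}(\mathcal O,-):\operatorname{QGr}A\longrightarrow\operatorname{Mod}S$$
*is an equivalence of categories.*

### Previous work

The only proof of this statement that I know is Smith's [S1, §§2–3], which extends his treatment of free algebras [S2]. Later papers such as [Ha], [HS] and [Ho] quote the theorem.

The main work in Smith's proof is to show that $\mathcal O$ is a generator. This takes three steps.

1. Coherence of $A$ and Krause's localization theory for locally coherent categories show that every object of $\operatorname{QGr}A$ is a direct limit of images of finitely presented modules [S1, §1.4].
2. Since $A$ is hereditary, every finitely presented graded module has a projective tail [S1, Lemma 3.1 and Proposition 3.2].
3. An analysis of a chain of additive subcategories shows that each twist $\mathcal O(-n)$, $n>0$, is a summand of a finite sum of copies of $\mathcal O$ [S1, Lemma 3.5].

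Smith computes $\operatorname{End}\mathcal O$ separately, after describing the torsion ideal of $A$.

For quivers without sinks or sources, Smith also outlines a direct equivalence with graded modules over the Leavitt path algebra $L$. It is obtained by finding the kernel of the exact functor $L\otimes_A-$ [S1, Proposition 5.8 and Theorem 5.9]. That computation again uses coherence and projective tails. Related ungraded localization theorems for $A\to L$ are due to Ara–Brustenga [AB] and Ánh–Siddoway [AS].

### What is new

The contribution of this note is the proof. Steps 1–3 are replaced by one paragraph, which shows directly that $HX=0$ forces $X=0$. The proof uses no coherence, heredity, finitely presented modules, twists, description of the torsion ideal, or Leavitt algebras. Sinks and sources need no separate treatment.

The direct limit that we use to compute morphisms is standard and also appears in [S1]. Our observation about long paths corresponds to the stabilization of the vertex sets $I_m$ in Smith's Lemma 3.5. The simplification comes from applying it to a single element of an arbitrary module.

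Section 2 contains the whole proof of the Theorem. Sections 3 and 4 contain complements. No result of [S1] is assumed anywhere.

### Background

We use two textbook facts. Smith's proof uses both as well.

**(A) Quotient categories** [G, Chapter III]. The category $\operatorname{QGr}A$ is abelian and has direct sums. Its objects are the $\pi M$, and by definition
$$\operatorname{Hom}(\pi N,\pi M)=\varinjlim\operatorname{Hom}_{\operatorname{Gr}A}(N',M/M'),$$
where the limit runs over graded submodules with $N/N'$ and $M'$ torsion. The functor $\pi$ is exact, preserves direct sums, and kills exactly the torsion modules. Every short exact sequence in $\operatorname{QGr}A$ is isomorphic to the image of one in $\operatorname{Gr}A$.

**(B) The Gabriel–Mitchell theorem** [B, Chapter II, §1]. Let $P$ be an object of an abelian category with direct sums. Suppose that $\operatorname{Hom}(P,-)$ is exact, preserves direct sums, and kills no nonzero object. Then $\operatorname{Hom}(P,-)$ is an equivalence onto $\operatorname{Mod}\operatorname{End}(P)$.

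An exact functor that kills no nonzero object is faithful, so the hypotheses of (B) say that $P$ is a small projective generator.

## 2. The proof

Each path of length at least $n$ factors uniquely as $pq$ with $q\in Q_n$. Hence $A_{\ge n}=A\otimes_RA_n$, and for $M\in\operatorname{Gr}A$ we have
$$\operatorname{Hom}_{\operatorname{Gr}A}(A_{\ge n},M)=\operatorname{Hom}_R(A_n,M_n)=\bigoplus_{q\in Q_n}e_{t(q)}M_n .\tag{1}$$
In words, a map $f:A_{\ge n}\to M$ is given by choosing the elements $f(q)\in e_{t(q)}M_n$ freely. Define
$$FM=\varinjlim_n\ \operatorname{Hom}_{\operatorname{Gr}A}(A_{\ge n},M),$$
where the transition maps are restrictions. The right side of (1) is exact in $M$ and preserves direct sums. Therefore *$F$ is exact and preserves direct sums.*

**Lemma.** *$FM=0$ if and only if $M$ is torsion.*

*Proof.* Since $f(A_{n+j})=A_jf(A_n)$, a map $f:A_{\ge n}\to M$ represents zero in $FM$ exactly when $A_jf(A_n)=0$ for some $j$. If $M$ is torsion this always holds, because $A_n$ is finite-dimensional.

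Conversely, suppose that $FM=0$, and let $m\in M_d$. Choose $r\ge|I|$ with $n:=r+d>0$, and let $p\in Q_r$. The path $p$ repeats a vertex, so it contains a cycle. Going round this cycle many times and keeping the last $n$ arrows gives a path $q\in Q_n$ with $t(q)=t(p)$. Now $pm\in e_{t(q)}M_n$, so by (1) there is a map $f:A_{\ge n}\to M$ with $f(q)=pm$. This map represents zero in $FM$, so $A_jpm=0$ for large $j$. As $Q_r$ is finite, one $j$ works for all $p$. Thus $A_{j+r}m=0$. $\square$

**Proof of the Theorem.** The inclusion $\iota_n:A_{\ge n}\to A$ has torsion cokernel, so $\pi(\iota_n)$ is invertible. This gives a natural map
$$\eta_M:FM\longrightarrow H(\pi M),\qquad [f]\longmapsto\pi(f)\,\pi(\iota_n)^{-1}.$$

We claim that $\eta_M$ is bijective. For a graded left ideal $J$, the module $A/J$ is torsion exactly when $J$ contains some $A_{\ge n}$, as one sees from the class of $1$. So if $M$ has no nonzero torsion submodule, $\eta_M$ is bijective by the definition of morphisms in (A). In general, let $T$ be the largest torsion submodule of $M$, so that the previous case applies to $M/T$. The map $M\to M/T$ is inverted by $\pi$. It is also inverted by $F$, by exactness and the Lemma. The claim follows by naturality.

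Thus $H\pi\cong F$. By (A), short exact sequences and direct sums in $\operatorname{QGr}A$ come from $\operatorname{Gr}A$, so $H$ is exact and preserves direct sums. By the Lemma, $H$ kills no nonzero object. By (B), $H$ is an equivalence onto $\operatorname{Mod}\operatorname{End}(\mathcal O)$. It sends $\mathcal O$ to the free module of rank one, so $\mathcal O$ is a finitely generated projective generator.

For $M=A$, formula (1) reads
$$\operatorname{Hom}_{\operatorname{Gr}A}(A_{\ge n},A)=\operatorname{End}_{\operatorname{Gr}A}(A_{\ge n})=S_n,$$
and restriction is $\theta_n$. Hence $FA=S$. On $\operatorname{End}_{\operatorname{Gr}A}(A_{\ge n})$ the map $\eta_A$ is $f\mapsto\pi(\iota_n)\pi(f)\pi(\iota_n)^{-1}$, which is a homomorphism of $k$-algebras. So $\eta_A:S\to\operatorname{End}\mathcal O$ is an algebra isomorphism.

Finally, $S_n=\prod_{i\in I}\operatorname{End}_k(e_iA_n)$ is a finite product of matrix algebras, so $S$ is ultramatricial. $\blacksquare$

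**Remark.** The Lemma needs the quiver to be finite. For the quiver $0\to1\to2\to\cdots$, let $M$ be $Ae_0$ with its generator placed in degree $1$. Then $M_n$ is supported at the vertex $n-1$, where no path of length $n$ ends. So $FM=0$, although $M$ is not torsion.

## 3. The algebra $S$ and a quasi-inverse

### The Bratteli diagram

For $p,q\in Q_n$ with $t(p)=t(q)$, let $E_{p,q}\in S_n$ send $q$ to $p$ and all other paths to $0$. These elements form a basis of matrix units for $S_n$. By the definition of $\theta_n$,
$$\theta_n(E_{p,q})=\sum_{a\in Q_1,\ s(a)=t(p)}E_{ap,\,aq}.\tag{2}$$
So the size of the $i$-th block of $S_n$ is the number of paths of length $n$ ending at $i$. This block maps block-diagonally into the $j$-th block of $S_{n+1}$, with one copy for each arrow $i\to j$. This is Smith's explicit description of $S(Q)$ [S1, Proposition 5.1].

### A quasi-inverse

For $N\in\operatorname{Mod}S$, put
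$$GN=\bigoplus_{n\ge0}N\otimes_{S_n}A_n,\qquad b\cdot(x\otimes u)=x\otimes bu\quad(b\in A_r,\ u\in A_n).$$
The action is well defined because the image in $S_{n+r}$ of $\sigma\in S_n$ sends $bu$ to $b\,\sigma(u)$. Thus $GN$ is a graded $A$-module.

**Proposition.** *The functor $\pi G$ is quasi-inverse to $H$.*

*Proof.* Since $A_n$ is a finitely generated projective $R$-module, we have isomorphisms
$$N\cong N\otimes_{S_n}\operatorname{Hom}_R(A_n,A_n)\cong\operatorname{Hom}_R(A_n,N\otimes_{S_n}A_n),\qquad x\mapsto(u\mapsto x\otimes u).$$
They commute with the transition maps, and they turn the action of $S_n$ on $N$ into precomposition. In the limit they give a natural isomorphism of $S$-modules $N\cong FGN\cong H\pi GN$. Since $H$ is an equivalence, $\pi G$ is a quasi-inverse. $\square$

## 4. The other equivalences

We now derive the remaining descriptions of $\operatorname{QGr}A$ in [S1], and the description of its finitely presented objects. Smith's application to singularity categories combines these with a separate theorem of X.-W. Chen, and we do not revisit it.

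### Finitely presented objects

Let $\operatorname{qgr}A$ be the full subcategory of objects isomorphic to $\pi M$ with $M$ finitely presented. In [S1], the splitting of exact sequences in $\operatorname{qgr}A$ is established on the way to the Theorem. Here it is a consequence.

**Corollary 1** ([S1, Propositions 1.4 and 1.5]). *For $X\in\operatorname{QGr}A$ the following are equivalent:*

- *(a) $X\in\operatorname{qgr}A$;*
- *(b) $HX$ is finitely presented;*
- *(c) $HX$ is finitely generated and projective.*

*Hence $\operatorname{qgr}A$ consists of the finitely presented objects of $\operatorname{QGr}A$, it is equivalent to the category of finitely presented right $S$-modules, and all its short exact sequences split.*

*Proof.* (a)⇒(b). Degree shift induces an autoequivalence of $\operatorname{QGr}A$, so each $\mathcal O(d)$ is small and projective. Hence so is the module $H(\mathcal O(d))$. A small projective module is finitely generated, because a split embedding into a free module lands in finitely many summands. Now write $X\cong\pi M$ and apply the exact functor $H\pi$ to a finite presentation of $M$.

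(b)⇒(a) and (c). Write $HX$ as the cokernel of a finite matrix over $S$. Lift the matrix to some $S_n=\operatorname{End}_{\operatorname{Gr}A}(A_{\ge n})$, and let $M$ be the cokernel of the resulting map $(A_{\ge n})^a\to(A_{\ge n})^b$. By exactness $H\pi M\cong HX$, so $X\cong\pi M$. By (1), the map is induced from a map of modules over the semisimple ring $R$. Therefore $M$ is a direct summand of the finitely generated projective module $(A_{\ge n})^b$, and $HX$ is a direct summand of $S^b$.

(c)⇒(b) is clear. $\square$

### Veronese quivers and Leavitt path algebras

For $m\ge1$, let $Q^{(m)}$ be the quiver with vertex set $I$ and arrow set $Q_m$. Let $Q^\circ$ be obtained from $Q$ by repeatedly deleting sinks and sources.

For a quiver without sinks, the Leavitt path algebra $L$ is the graded $k$-algebra obtained from the path algebra by adjoining an element $a^*$ of degree $-1$ for each arrow $a$, subject to
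$$a^*=e_{s(a)}a^*e_{t(a)},\qquad ab^*=\delta_{a,b}\,e_{t(a)},\qquad \sum_{s(a)=i}a^*a=e_i .\tag{3}$$

**Corollary 2** ([S1, Theorems 1.3, 1.7 and 1.8]). *The algebra $L(Q^\circ)$ is strongly graded, $L(Q^\circ)_0\cong S(Q^\circ)$, and*
$$\operatorname{QGr}kQ^{(m)}\simeq\operatorname{QGr}kQ\simeq\operatorname{QGr}kQ^\circ\simeq\operatorname{Mod}L(Q^\circ)_0\simeq\operatorname{Gr}L(Q^\circ).$$

The four arguments below are condensed from those in [S1], where the first is credited to the referee. They are included for completeness.

*Proof. First equivalence.* The directed system $S_n(Q^{(m)})=S_{mn}(Q)$ is cofinal in the system defining $S(Q)$. Hence $S(Q^{(m)})=S(Q)$, and the Theorem applies.

*Second equivalence.* Let $Q'$ be obtained from $Q$ by deleting one sink or source $v$. Restriction of representations to $Q'$ and extension by zero to $Q$ are exact and preserve torsion, so they descend to the quotient categories. One composite is the identity. The other sends $M$ to its quotient $M/e_vM$ if $v$ is a sink, and to its submodule $(1-e_v)M$ if $v$ is a source. The kernel of the projection, respectively the cokernel of the inclusion, is killed by $A_1$. So this composite is isomorphic to the identity on $\operatorname{QGr}kQ$. Now iterate.

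From here on we may assume $Q=Q^\circ$. If this quiver is empty, all the rings and categories are zero.

*Third equivalence.* Extend $*$ to paths by $e_i^*=e_i$ and $(pq)^*=q^*p^*$. By (3), $L$ is spanned by the elements $p^*q$ with $t(p)=t(q)$, and these satisfy
$$p^*q=\sum_{s(a)=t(p)}(ap)^*(aq).$$
Also $qp^*=\delta_{p,q}e_{t(p)}$ for any paths $p,q$ of equal length. Comparing with (2), we see that $E_{p,q}\mapsto p^*q$ defines a surjective algebra homomorphism $S\to L_0$.

If $x$ is the image of $\sum c_{p,q}E_{p,q}\in S_n$, then $pxq^*=c_{p,q}e_{t(p)}$. So the homomorphism is injective provided that each $e_i$ is nonzero in $L$. To check this, let the generators act on the right of the vector space with basis the infinite paths $w=\cdots a_3a_2a_1$ by
$$w\cdot e_i=\delta_{i,s(a_1)}\,w,\qquad w\cdot a=\delta_{t(a),s(a_1)}\,wa,\qquad w\cdot a^*=\delta_{a,a_1}\,(\cdots a_3a_2).$$
This action respects the path algebra relations and (3). As there are no sinks, an infinite path starts at each vertex, so each $e_i$ acts nontrivially. Thus $S\cong L_0$, and the Theorem applies.

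*Fourth equivalence.* As there are no sources, we can choose an arrow $b_i$ ending at each vertex $i$. By (3),
$$1=\sum_{a\in Q_1}a^*a\in L_{-1}L_1,\qquad 1=\sum_{i\in I}b_ib_i^*\in L_1L_{-1}.$$
By induction $1\in L_nL_{-n}$ for all $n\in\mathbb Z$, which means that $L$ is strongly graded. Hence $N_n=L_nN_0$ for every graded left $L$-module $N$.

The functor $\operatorname{Hom}_{\operatorname{Gr}L}(L,N)=N_0$ therefore kills no nonzero module. It is exact and preserves direct sums, so (B) gives $\operatorname{Gr}L\simeq\operatorname{Mod}L_0^{\mathrm{op}}$. (This is a case of Dade's theorem on strongly graded rings.) Finally, by (2) the transposition $E_{p,q}\mapsto E_{q,p}$ defines an anti-automorphism of $S\cong L_0$. Hence $L_0^{\mathrm{op}}\cong L_0$. $\square$
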